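\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Short proofs of the isomorphism identities\\ for infinitely divisible processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
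Rosi\'nski showed that translating an infinitely divisible process by an independent process, whose law is absolutely continuous with respect to the L\'evy measure, amounts to a change of measure. We derive this from the fact that a Poisson variable takes every nonnegative integer value with positive probability. The proof uses no random measures, stochastic integrals or Palm calculus, and the L\'evy measure need not be $\sigma$-finite. The explicit forms of the identity, both direct and converse, follow from one differentiation of a characteristic function.
\end{abstract}

\section{Introduction}\label{s:intro}

The Cameron--Martin formula trades a deterministic shift of a centered Gaussian process $G=(G_t)_{t\in T}$ for a density. If $\xi$ is in the closed linear span of $G$ and $\phi(t)=\E(\xi G_t)$, then
\[
 \E F(G+\phi)=\E\big[F(G)\,e^{\xi-\frac12\E\xi^2}\big].
\]
A Poisson process admits no nonzero shift of this kind. Rosi\'nski \cite{R} found that the right substitute is a random shift. Let $X=(X_t)_{t\in T}$ be infinitely divisible with a $\sigma$-finite L\'evy measure $\nu$, and let $Z$ be an independent process with law $\cL(Z)\ll\nu$. His theorem provides a function $g\ge0$ such that
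\begin{equation}\label{main}
 \E F(X+Z)=\E\big[F(X)\,g(X)\big]
\end{equation}
for all measurable $F:\R^T\to\R$. Dynkin's Isomorphism Theorem \cite{D} is an instance of \eqref{main}, and many others are worked out in \cite{ER}.

In \cite{R} the result has three forms. Theorem 4.1 is \eqref{main}. Theorems 4.3 and 4.4 replace $g(X)$ by an explicit weight and give converse identities. The proof starts from a representation of $X$ as a stochastic integral against a Poisson random measure $N$, and applies the Mecke--Palm formula \cite{M} to this integral as a functional of $N$. When $Z$ may vanish, the converse requires an auxiliary Poisson mass at the origin, whose intensity is sent to infinity. Identity \eqref{main} comes last, as a consequence of the explicit forms.

In this paper we prove all three theorems by two short arguments, neither of which depends on the other. The first gives \eqref{main} directly. Any finite part of $\nu$ contributes to $X$ a Poisson number $K$ of i.i.d.\ summands. A set that is null for $X$ is then null given $K=k$, for every $k$, so it remains null when one more summand is added. The second argument gives the explicit forms. We write down the joint characteristic function of $X$ and the weight $W$, and differentiate in the variable dual to $W$. The result contains the direct and converse identities at once. The possibility that $Z$ vanishes only adds a constant to $W$.

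Both devices are classical. Splitting off a compound Poisson factor is the usual way to study the continuity of infinitely divisible laws; see Tucker \cite{T} and Sato \cite[Section 27]{S}. Closely related are Wang's quasi-invariance of compound Poisson processes under random shifts \cite[Section 2]{W} and the addition of a point to a Poisson configuration, as in Picard \cite{P}. The differentiation is the familiar computation for size-biased infinitely divisible laws; see Steutel \cite{St} and \cite[Section 11]{AGK}. It was applied to nonnegative processes by Eisenbaum \cite[Lemma 3.1]{E} and in \cite[Lemma 4.6]{R}, and the identity it yields here can also be read off Mecke's formula. Treating the weight as an extra coordinate is an idea from the proof of the converse in \cite[Theorem 4.4]{R}. Our contribution is to show that these devices suffice for the general theorems. No result of \cite{R} is used in the proofs.

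Section \ref{s:lm} fixes notation and lists the standard facts we need. The identities are stated in Section \ref{s:iso}: Theorem \ref{t:ac} contains \cite[Theorem 4.1]{R}, Theorem \ref{t:weight} contains \cite[Theorem 4.4]{R}, and Corollary \ref{c:can} is \cite[Theorem 4.3]{R}. All proofs are in Section \ref{s:proofs}.

Identities between expectations are proved for nonnegative functionals. They extend to signed ones through positive and negative parts, the two sides existing simultaneously.

\section{L\'evy measures and spectral representations}\label{s:lm}

\subsection{Definitions and preliminaries}

Let $T$ be any nonempty set, and give $\R^T$ its product $\sigma$-algebra $\cB^T$. We write $0_T$ for the zero path and $x_I$ for the restriction of $x$ to $I\subset T$. Each set in $\cB^T$ depends on only countably many coordinates. The letter $a$ denotes a finitely supported element of $\R^T$, and $\ip ax=\sum_t a_tx(t)$. A finite measure on $\R^T$ is determined by the integrals of the functions $e^{i\ip ax}$. For measures, $\lambda\ll\nu$ means that $\nu$-null sets are $\lambda$-null.

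Fix a bounded measurable function $\chi$ with $\chi(v)=1+o(|v|)$ at $0$ and $\chi(v)=O(1/|v|)$ at infinity, and put $\tr x(t)=x(t)\chi(x(t))$.

\begin{definition}[\cite{R}]
A \emph{L\'evy measure} is a measure $\nu$ on $\cB^T$ such that
\begin{itemize}
\item[(L1)] $\int x(t)^2\wedge1\,\nu(dx)<\infty$ for each $t\in T$;
\item[(L2)] $\nu(A)=\nu_*(A\setminus\{0_T\})$ for each $A\in\cB^T$, with $\nu_*$ the inner measure.
\end{itemize}
\end{definition}

\subsection{L\'evy--Khintchine representation}

Let $\Sigma$ be a covariance function on $T\times T$, let $\nu$ satisfy (L1), and let $b\in\R^T$. A process $X$ has the \emph{triplet} $(\Sigma,\nu,b)$ if, for all $a$,
\begin{equation}\label{LK}
 \E e^{i\ip aX}=\exp\Big\{-\tfrac12\ip a{\Sigma a}+i\ip ab
 +\int\big(e^{i\ip ax}-1-i\ip a{\tr x}\big)\,\nu(dx)\Big\}.
\end{equation}
Every such triplet belongs to some process. Indeed, on a finite set of coordinates the right side is a characteristic function by the L\'evy--Khintchine theorem \cite[Theorem 8.1]{S}. The resulting laws are consistent, as one sees by setting entries of $a$ equal to zero, and Kolmogorov's extension theorem applies.

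Conversely, let $X$ be infinitely divisible. The finite-dimensional triplets of the vectors $X_I$ are unique, so their covariances and shifts are restrictions of a single $\Sigma$ and $b$. Their L\'evy measures $\nu_I$ are \emph{consistent}: for $I\subset I'$, the projection of $\nu_{I'}$ to $\R^I$ equals $\nu_I$ off the origin. Hence $X$ satisfies \eqref{LK} with a unique L\'evy measure, by the next statement, which is \cite[Theorem 2.8]{R}. The proofs of the isomorphism identities do not use it, since there $\nu$ is given. For completeness we include a shortened version of Rosi\'nski's construction.

\begin{proposition}\label{p:LM}
Given a consistent family $(\nu_I)$, exactly one L\'evy measure $\nu$ projects to $\nu_I$ off the origin for every finite $I$. Any measure $\rho$ with these projections satisfies $\nu(A)=\rho_*(A\setminus\{0_T\})\le\rho(A)$ for all $A\in\cB^T$.
\end{proposition}

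\subsection{Spectral representations}

This subsection is needed only for the explicit weights, whose definition involves a Poisson random measure. Let $N$ be such a measure on a $\sigma$-finite space $(S,\cS,n)$, with intensity $n$, and write $N(f)=\int f\,dN$. We use two standard facts \cite[Chapter 12]{K}. First, if $f$ is real, measurable, and zero outside a set of finite measure, then
\begin{equation}\label{Campbell}
 \E e^{iN(f)}=\exp\int(e^{if}-1)\,dn.
\end{equation}
Second, if $\int f^2\wedge1\,dn<\infty$, then $\int_S f\,[dN-\chi(f)\,dn]$ is the limit in probability of the same integrals over sets $S_k\uparrow S$ of finite measure.

Let $V=(V_t)_{t\in T}$ be measurable functions on $S$ with $\int V_t^2\wedge1\,dn<\infty$. Every representation of a L\'evy measure in the sense of \cite{R} has this property. Let $G$ be a centered Gaussian process with covariance $\Sigma$, independent of $N$, and let $b\in\R^T$. We consider processes
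\begin{equation}\label{spec}
 X_t=G_t+\int_S V_t\,[dN-\chi(V_t)\,dn]+b(t),\qquad t\in T.
\end{equation}
The representation is \emph{canonical} if $(S,\cS,n)=(\R^T,\cB^T,\nu)$ for a L\'evy measure $\nu$, and $V_t(x)=x(t)$.

\section{Isomorphism identities}\label{s:iso}

We start with \eqref{main}. Here $\nu$ is not assumed to be $\sigma$-finite, and $Z$ may vanish with positive probability.

\begin{theorem}\label{t:ac}
Let $X$ be an infinitely divisible process with L\'evy measure $\nu$. Let $Z$ be independent of $X$, with $\cL(Z)\ll\nu+\delta_{0_T}$. Then $\cL(X+Z)\ll\cL(X)$. Consequently there is a measurable $g:\R^T\to\R_+$ such that \eqref{main} holds for all measurable $F:\R^T\to\R$.
\end{theorem}

The next theorem supplies a weight that can be computed.

\begin{theorem}\label{t:weight}
Let $X$ be given by \eqref{spec}. Take $c\ge0$ and a measurable $q:S\to\R_+$ with $c+\int q\,dn=1$, and put
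\[
 W=c+N(q).
\]
Let $(Z,\Delta)$ be a random element of $\R^T\times\R_+$, independent of $(G,N)$, whose law is defined by
\begin{equation}\label{ZD}
 \E\Phi(Z,\Delta)=c\,\Phi(0_T,0)+\int_S\Phi(V(s),q(s))\,q(s)\,n(ds),\qquad\Phi\ge0.
\end{equation}
Then, for all measurable $H:\R^T\times\R_+\to\R$,
\begin{equation}\label{joint}
 \E H(X+Z,W+\Delta)=\E\big[H(X,W)\,W\big].
\end{equation}
In particular, for all measurable $F:\R^T\to\R$,
\begin{align}
 \E F(X+Z)&=\E\big[F(X)\,W\big],\label{direct}\\
 \E\big[F(X)\one_{\{W>0\}}\big]&=\E\Big[\frac{F(X+Z)}{W+\Delta}\Big].\label{converse}
\end{align}
If $c>0$ or $n\{q>0\}=\infty$, then $W>0$ a.s.\ and the laws of $X+Z$ and $X$ are equivalent.
\end{theorem}

\begin{remark}
For $c=0$, substituting \eqref{ZD} in \eqref{direct} and \eqref{converse} gives
\begin{align*}
 \int_S\E F(X+V(s))\,q(s)\,n(ds)&=\E\big[F(X)N(q)\big],\\
 \E\big[F(X)\one_{\{N(q)>0\}}\big]&=\int_S\E\Big[\frac{F(X+V(s))}{N(q)+q(s)}\Big]\,q(s)\,n(ds),
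\end{align*}
and the indicator can be dropped if $n\{q>0\}=\infty$. These are the assertions of \cite[Theorem 4.4]{R}.
\end{remark}

In the canonical case $q$ is a density of the law of $Z$.

\begin{corollary}\label{c:can}
Let $X$ be given by a canonical representation \eqref{spec} with $\nu$ $\sigma$-finite, and let $Z$ be independent of $(G,N)$. Then all conclusions of Theorem \ref{t:weight} hold, with $n=\nu$, in each of the following cases.
\begin{itemize}
\item[\rm(a)] $\cL(Z)\ll\nu$, with $q=d\cL(Z)/d\nu$, $c=0$ and $\Delta=q(Z)$.
\item[\rm(b)] $\cL(Z)\ll\nu+\delta_{0_T}$, with $q=d\cL(Z)/d(\nu+\delta_{0_T})$, $c=q(0_T)$ and $\Delta=q(Z)\one_{U^c}(Z)$. Here $U$ is any $\nu$-null set in $\cB^T$ containing $0_T$. Such sets exist, and
\begin{equation}\label{denom}
 W+\Delta=N(q)+q(Z)+q(0_T)\one_{U^c}(Z)\quad\text{a.s.}
\end{equation}
\end{itemize}
\end{corollary}

\begin{example}[Identities of Dynkin type]
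Let $X_t=d(t)+N(V_t)$, where $d\ge0$, $V_t\ge0$ and $\int V_t\,dn<\infty$. Fix $r\in T$ with $m=\E X_r>0$, and take $c=d(r)/m$ and $q=V_r/m$. Then $W=X_r/m$ and $\Delta=Z_r/m$, so that
\[
 \E F(X+Z)=\frac1m\,\E\big[F(X)X_r\big],\qquad
 \E\big[F(X)\one_{\{X_r>0\}}\big]=m\,\E\Big[\frac{F(X+Z)}{X_r+Z_r}\Big].
\]
For the permanental process of a transient Markov process, $Z$ is distributed as a field of total local times, and the first formula is Dynkin's isomorphism; see \cite[Example 4.5]{R}.
\end{example}

\section{Proofs}\label{s:proofs}

\begin{proof}[\bf Proof of Theorem \ref{t:ac}]
Let $(\Sigma,\nu,b)$ be the triplet of $X$. Fix $A\in\cB^T$ with $\P(X\in A)=0$. The function $h(x)=\P(X+x\in A)$ is measurable by Fubini's theorem, and we show that it vanishes $\nu$-a.e.

Let $B\in\cB^T$ with $\theta=\nu(B)\in(0,\infty)$. Take, all independent, a Poisson variable $K$ with mean $\theta$, paths $\xi_0,\xi_1,\dots$ with law $\theta^{-1}\one_B\nu$, and a process $X'$ with triplet $(\Sigma,\,\one_{B^c}\nu,\,b-\int_B\tr x\,\nu(dx))$. Put
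\[
 X^{(k)}=X'+\xi_1+\dots+\xi_k,\qquad k\ge0.
\]
The sum $\xi_1+\dots+\xi_K$ has characteristic function $\exp\int_B(e^{i\ip ax}-1)\,\nu(dx)$, so $X^{(K)}$ has the law of $X$ by \eqref{LK}. Since $\P(K=k)>0$, it follows that $\P(X^{(k)}\in A)=0$ for every $k$. Therefore
\[
 \frac1\theta\int_Bh\,d\nu=\P(X^{(K)}+\xi_0\in A)=\sum_{k\ge0}\P(K=k)\,\P(X^{(k+1)}\in A)=0.
\]
Thus $h=0$ $\nu$-a.e.\ on every set of finite measure.

The set $A$ depends only on the coordinates in some countable $T_0$, so $h(x)=\P(X\in A)=0$ whenever $x_{T_0}=0$. Hence $\{h>0\}$ omits $0_T$ and is covered by the countably many sets $\{|x(t)|>1/j\}$, $t\in T_0$, $j\ge1$. These have finite measure by (L1). So $\{h>0\}$ is null for $\nu+\delta_{0_T}$, and $\P(X+Z\in A)=\E h(Z)=0$. This proves $\cL(X+Z)\ll\cL(X)$, and \eqref{main} holds with $g=d\cL(X+Z)/d\cL(X)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:weight}]
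For $u\in\R$ put $f_u=\ip aV+uq$. Apply \eqref{Campbell} to $f_u\one_{S_k}$, multiply by the characteristic function of the independent Gaussian and deterministic terms, and let $k\to\infty$. This gives
\[
 \E e^{i\ip aX+iuW}=\exp\Big\{-\tfrac12\ip a{\Sigma a}+i\ip ab+iuc
 +\int_S\big(e^{if_u}-1-i\ip a{\tr V}\big)\,dn\Big\}.
\]
The limit is justified by dominated convergence, since the integrand has modulus at most $C_a\sum_{t:\,a_t\ne0}(V_t^2\wedge1)+|u|q$ for a constant $C_a$.

Now differentiate in $u$. This may be done under the expectation because $W\ge0$ and $\E W=1$, and under the integral because $|\partial_ue^{if_u}|=q$ is integrable. After division by $i$,
\[
 \E\big[W e^{i\ip aX+iuW}\big]
 =\E e^{i\ip aX+iuW}\cdot\Big(c+\int_Se^{if_u}\,q\,dn\Big).
\]
By \eqref{ZD} the last factor is $\E e^{i\ip aZ+iu\Delta}$. So the law of $(X,W)$ under $W\,d\P$ has the same characteristic function as $(X+Z,W+\Delta)$, which proves \eqref{joint}.

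The choice $H(x,w)=F(x)$ gives \eqref{direct}. The choice $H=\one_{\{w=0\}}$ shows that $W+\Delta>0$ a.s., and then $H=F(x)w^{-1}\one_{\{w>0\}}$ gives \eqref{converse}. Finally, $W\ge c$ and $\P(N(q)=0)=\P(N\{q>0\}=0)=e^{-n\{q>0\}}$. Under either of the last two hypotheses we therefore have $W>0$ a.s., and \eqref{direct} shows that the two laws have the same null sets.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:can}]
We only have to verify \eqref{ZD}. In case (a) it is the definition of $q$.

In case (b), $\sigma$-finiteness gives a set $A\ni0_T$ with $\nu(A)<\infty$. By (L2) there is a measurable $A_0\subset A\setminus\{0_T\}$ with $\nu(A_0)=\nu(A)$, so $U=A\setminus A_0$ is a null set containing $0_T$. For any such $U$, the function $q\one_{U^c}$ vanishes at $0_T$ and equals $q$ $\nu$-a.e. Since $\cL(Z)=c\,\delta_{0_T}+q\nu$, we obtain \eqref{ZD}. The same expression for $\cL(Z)$ shows that $q(Z)=c$ a.s.\ on $\{Z\in U\}$, which gives \eqref{denom}.
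\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:LM}]
For finite nonempty $J\subset T$ let $w_J(x)=|x_J|^2\wedge1$. The measures $w_J\nu_I$, for finite $I\supset J$, are finite. They form a projective system, because $w_J$ vanishes at the origin of $\R^I$. By Kolmogorov's theorem they are the projections of a finite measure $m_J$ on $\R^T$, which is carried by $E_J=\{x:x_J\ne0\}$. Put $\nu^J=\one_{E_J}w_J^{-1}m_J$.

If $J\subset J'$, then $w_{J'}m_J=w_Jm_{J'}$, since both have the projections $w_Jw_{J'}\nu_I$ for $I\supset J'$. Dividing by $w_Jw_{J'}$ on $E_J$ gives $\nu^J=\one_{E_J}\nu^{J'}$. The measures $\nu^J$ thus increase with $J$, so $\nu=\sup_J\nu^J$ is a measure, and $\one_{E_J}\nu=\nu^J$. In particular $w_J\nu=m_J$, which yields (L1) and the required projections. Condition (L2) follows from
\[
 \nu(A)=\sup_J\nu(A\cap E_J)\le\nu_*(A\setminus\{0_T\})\le\nu(A).
\]

If $\rho$ has the same projections off the origin, then $w_J\rho=m_J$, so $\rho$ and $\nu$ agree on subsets of each $E_J$. A measurable set omitting $0_T$ depends on countably many coordinates, and hence lies in the union of an increasing sequence of sets $E_J$. So $\rho$ and $\nu$ agree on all such sets, and $\rho_*(A\setminus\{0_T\})=\nu_*(A\setminus\{0_T\})=\nu(A)$. If $\rho$ satisfies (L2), this says that $\rho=\nu$.
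\end{proof}

\end{document}
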